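\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{\bf Low-Temperature Critical Regime of a Luttinger Liquid with a Barrier of Arbitrary Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The boundary specific heat of a Luttinger liquid with a barrier is studied at finite ultraviolet cut-off, where no exact solution is available. For every barrier strength and every scaling dimension $0<\Delta<1$ it is proved to behave as $T^{2/\Delta-2}$ at $\Delta>2/3$, as $T\ln(1/T)$ at $\Delta=2/3$ and as $T$ at $\Delta<2/3$, with a strictly positive amplitude. In the critical region this amplitude is fixed by the width of the lowest band of a finite wire. The proof uses neither the Bethe ansatz nor an assumed low-energy action.
\end{abstract}

PACS numbers: 71.10.Pm, 72.10.Fk, 74.50.+r
\sloppy
\bigskip

A barrier in a spinless Luttinger liquid and a resistively shunted Josephson junction lead to the same boundary problem$^{1,2}$. Its action is
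\begin{equation}
S=\frac{\alpha}{4\pi}\int_0^\beta\! d\tau\int_0^L\! dx\left[(\partial_\tau\Phi)^2+(\partial_x\Phi)^2\right]
+\int_0^\beta\! d\tau\Big[\frac m2\dot\phi^2-\sum_{k\ge1}M_k\cos k\phi\Big].
\label{model}
\end{equation}
Here $\phi(\tau)=\Phi(0,\tau)$, $\beta=1/T$, and $\Delta=1/\alpha$ is the scaling dimension of $\cos\phi$. The mass $m$ (the capacitance of the junction) provides the ultraviolet cut-off.

Tsvelik$^3$ argued that at $L=\infty$ the boundary specific heat $C$ ceases to be linear in $T$ when $\Delta$ reaches $2/3$. His argument rests on conjectured Bethe ansatz equations at $\Delta=1-1/n$. The scaling limit ($m\to0$, one harmonic) has since been treated for all $\Delta$ by analytic continuation from $\Delta<1/2$,$^{4,5}$ and the exponent $2/\Delta-2$ also follows from the instanton expansion$^{6,7}$. These treatments either use integrability or start from a dilute instanton gas. For a barrier comparable with the cut-off neither is available, and one appeals to universality, supported by renormalization group and numerical work$^{7,8}$. The closest rigorous work we can cite proves localization of the inverse-square discrete Gaussian chain at large $\alpha$.$^9$

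The purpose of this Letter is to prove the law for the model (\ref{model}) itself, with no small parameter. {\it Let $0<\Delta<1$, $m>0$, $M_1>0$, $M_k\ge0$ and $\sum k^2M_k<\infty$. Then there are constants $A>0$, $\eta>0$ and $A'$ such that, as $T\to0$,}
\begin{equation}
C=\begin{cases}
A\,T^{2/\Delta-2}\,[1+O(T^\eta)], & \Delta>2/3,\\
A\,T\ln(1/T)+A'T+O(T^{1+\eta}), & \Delta=2/3,\\
A\,T\,[1+O(T^\eta)], & \Delta<2/3.
\end{cases}
\label{main}
\end{equation}
{\it For $\Delta\ge2/3$ the lowest Bloch band of a wire of length $L$ with a free far end has width $4z(\pi/4L)^\alpha[1+O(L^{-\eta})]$ with $z>0$, and}
\begin{equation}
A=4(\alpha-1)^2\pi^{2\alpha-1/2}\,\frac{\Gamma(3/2-\alpha)}{\Gamma(2-\alpha)}\,z^2\quad(\Delta>2/3),
\qquad A=2\pi^2z^2\quad(\Delta=2/3).
\label{amp}
\end{equation}
The exponents are those predicted in Ref.~3. What is new is their proof away from the integrable limit, including the fact that $A$ vanishes for no barrier of this class. We do not compute the non-universal number $z$, and our estimates are not claimed to be uniform as $m\to0$.

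The proof has five steps. We show that (i) the phase is pinned at long times, (ii) phase slips are rare, (iii) a finite wire has a gap of order $1/L$, and (iv) the remaining fluctuations are small. In step (v) we expand the free energy.

We first fix the notation. With a free end at $x=L$, integration over the bulk replaces the first term of (\ref{model}) by
\[
\frac{\alpha}{4\pi\beta}\sum_{\omega\in2\pi\mathbb Z/\beta}\frac{\tanh|\omega|L}{|\omega|}\Big|\int e^{i\omega\tau}d\phi\Big|^2 .
\]
Its increase from $L$ to $L'>L$ is a quadratic form $Q_{L,L'}\ge0$. Paths are taken modulo a common shift by $2\pi$ and may wind, $\phi(\beta)=\phi(0)+2\pi W$. Let $Z_L^W$ be the weight of the sector $W$, relative to the wire with $\phi$ pinned. Then
\begin{equation}
Z_L(\beta,\vartheta)\equiv\sum_We^{iW\vartheta}Z_L^W={\rm Tr}\,e^{-\beta H_L(\vartheta)}\prod_{k\ge1}\big(1-e^{-\pi(k-1/2)\beta/L}\big),
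\label{trace}
\end{equation}
where $H_L(\vartheta)$ is the Hamiltonian at Bloch angle $\vartheta$, with lowest eigenvalue $E_L(\vartheta)$. We omit $\vartheta$ when it is zero, and write $P_L$ and $\langle\cdot\rangle_L$ for the corresponding path measure and average. At $L=\infty$ only $W=0$ survives. We put $Z=Z^0_\infty$, so that $C=\beta^2\partial_\beta^2\ln Z$.

Below, $c$ denotes positive constants that may change from line to line. The sign $\lesssim$ means a bound up to a constant factor. The sign $\prec$ means a bound up to an arbitrarily small power of the length scale considered.

Write two independent copies of the path as $u+v$ and $u-v$. The Gaussian weight splits into equal weights for $u$ and $v$, whose windings are both integer or both half-integer. The barrier contributes $\exp(2\sum M_k\int\cos ku\cos kv)$. Hence the joint weight is a positive semidefinite kernel in $(u,v)$, which gives the inequalities of Ginibre and of Fr\"ohlich and Park$^{10}$ in the following form. Increase $M_k$ or $m$, possibly on part of the circle only, or add a nonnegative quadratic form in $\dot\phi$ to the action. Then $\langle\cos\phi(f)\rangle$ increases, where $\phi(f)=\int f\phi\,d\tau$ and $\int f\,d\tau$ is an integer, while $\langle\exp\int g\,d\phi\rangle$ and $\langle(\int g\,d\phi)^2\rangle$ decrease. In particular the last two obey the Gaussian bounds valid at $M_k=0$. We call this Gaussian domination.

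To measure the pinning on the scale $L$, introduce the blocks $I_j=[jL,(j+2)L]$ and
\begin{equation}
X_j=\min_{h\in\mathbb Z}\ \sup_{I\subset I_j,\ |I|\le L}\ \frac1L\Big|\int_I(\phi-2\pi h)\,d\tau\Big| ,
\label{X}
\end{equation}
where $I$ runs over intervals. The minimizer $h_j$ is the {\it height} of the block. The block is {\it bad} if $X_j>1/4$ and {\it good} otherwise. Decomposing $I$ into dyadic arcs and using Gaussian domination, one finds that $X_j$ has Gaussian tails, uniformly in $L\ge1$ and $\beta\ge8L$. Since $2\pi|h_j-h_{j+1}|\le X_j+X_{j+1}$, adjacent good blocks have equal heights. Integration by parts also gives
\begin{equation}
Q_{L,L'}\lesssim(\beta/L)^c\sum_jX_j^2\qquad(L'\le\beta\ \mbox{ or }\ W=0).
\label{QX}
\end{equation}

\medskip
(i) We start with the localization predicted in Ref.~2. For every smooth profile $f$ of unit integral, stretched over the circle, we need
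\begin{equation}
\langle\cos\phi(f)\rangle_\infty\to1\qquad(\beta\to\infty).
\label{pin}
\end{equation}
By monotonicity we may keep only $M_1$, and we may decrease both $M_1$ and $m$. Rescale the circle to length $2\pi$ and write $\phi=\sum\phi_ne^{in\tau}$. The barrier becomes $-\lambda\int\cos\phi$, the bulk action is $S_0=\alpha\sum_{n>0}n|\phi_n|^2$, and the free covariance of the nonzero modes is
\[
G(\tau)=2\Delta\sum_{n>0}\frac{\cos n\tau}{n(1+\varepsilon n)}=-2\Delta\ln(|\tau|+\varepsilon)+O(1),
\]
with $\lambda\propto\beta$ and $\varepsilon\propto1/\beta$.

Multiply $\lambda$ and $\varepsilon$ by $2^{-k}$, where $1\le k\le\sqrt{\ln\beta}$. For a countable dense set of profiles $f_i$, the sum $\sum_i2^{-i}\langle\cos\phi(f_i)\rangle$ is bounded and monotone in $k$. We can therefore choose $k(\beta)$ so that its values at $k\pm1$ differ by $o(1)$. Take any subsequential limit of the corresponding laws.

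A reparametrization of the circle close to the identity changes $\lambda$ and $\varepsilon$ locally by factors between $1/2$ and $2$. By monotonicity this change has no effect in the limit. The reparametrization also changes $S_0$, by a quadratic form with a smooth kernel. The limit law thus obeys the Ward identity $\langle\delta F\rangle=\langle F\,\delta S_0\rangle$ for $\delta\phi=-ie^{in\tau}\dot\phi$, $n\ne0$. For $n>0$,
\[
\delta\phi_k=(k-n)\phi_{k-n},\qquad \delta S_0=-\alpha\sum_{0<k<n}k(n-k)\phi_{-k}\phi_{k-n}.
\]
Give $\phi_k$ the degree $|k|$, and take $F=e^{i\phi_0}P$ with $P$ a homogeneous polynomial in the nonzero modes. Then $e^{-i\phi_0}(\delta F-F\delta S_0)$ has no constant term. Its part of highest degree is $-{\cal L}_{-n}P$, where
\[
{\cal L}_{-n}=\sum_{k>0}a_{-k-n}a_k+\frac{a_{-n}}{\sqrt{2\alpha}}+\frac12\sum_{0<k<n}a_{-k}a_{k-n},
\]
with $a_{-k}=i\sqrt{2\alpha}\,k\phi_{-k}$ and $a_k=(i\sqrt{2\alpha})^{-1}\partial/\partial\phi_{-k}$ for $k>0$.

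These are Virasoro generators of central charge 1 in a Fock space of weight $\Delta/4$. By the Kac determinant formula$^{11}$, this space is generated from its vacuum unless $\Delta$ is the square of an integer. So the ranges of the ${\cal L}_{-n}$ span all polynomials in the negative modes without constant term. The same holds for the positive modes, using $n<0$. Induction on the degree gives $\langle e^{i\phi_0}P\rangle=\gamma P(0)$ with $\gamma=\langle\cos\phi_0\rangle\in[0,1]$. Hence in the limit
\begin{equation}
\langle\cos\phi(f)\rangle=\gamma\qquad\mbox{whenever }\int f\,d\tau=\pm1 .
\label{gamma}
\end{equation}

It remains to show that $\gamma=1$. Expansion in $\lambda$ gives a gas of charges $\sigma=\sum\pm\delta_{\tau_j}$ with potential $U=G*\sigma$. Let $\mu_N$ be its positive weight at total charge $N$, divided by the neutral partition function. Then
\[
\int d\mu_N\,e^{-U(f)}=e^{(f,Gf)/2}\langle\cos\phi(f)\rangle,\qquad \int f\,d\tau=-N .
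\]
The constraint on $f$ is harmless, because $U$ has zero mean over the circle. Thus the exponential moments of $U$ under every $\mu_N$ are at most Gaussian. By (\ref{gamma}), the distribution of finitely many modes of $U$ under $\mu_{\pm1}$ tends to $\gamma$ times the Gaussian law with covariance $G|_{\varepsilon=0}$.

Give each positive charge the weight $w_j=e^{U(\tau_j)-G(0)/2}/\pi\lambda$. Removing that charge yields the identity
\begin{equation}
\int d\mu_N\sum_jw_jF(\sigma,\tau_j)=\int\frac{d\tau}{2\pi}\int d\mu_{N-1}\,F(\sigma+\delta_\tau,\tau).
\label{add}
\end{equation}
We now use a truncated second moment, as in the theory of multiplicative chaos$^{12}$. Let $U_n$ and $G_n$ denote Fourier partial sums, and fix $0<\zeta<1-\Delta$. Call $\tau$ admissible if
\[
U_n(\tau)\le(2\Delta+\zeta)\ln n+R
\]
for $n=1,2,4,\dots$ up to $1/\varepsilon$, with $U$ itself in place of the last $U_n$. Let $\cal M$ be the sum of $w_j$ over admissible positive charges. Since $G_n(0)=2\Delta\ln n+O(1)$, Eq.~(\ref{add}) and the exponential Chebyshev inequality give $\int{\cal M}\,d\mu_1\ge1-O(e^{-cR})$. Put
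\[
{\cal G}=\frac1R+\int\frac{d\tau}{2\pi}\,e^{U_n(\tau)-G_n(0)/2},
\]
so that
\begin{equation}
\Big(\int{\cal M}\,d\mu_1\Big)^2\le\int{\cal G}\,d\mu_1\int\frac{{\cal M}^2}{\cal G}\,d\mu_1 .
\label{CS}
\end{equation}
The first factor tends to $\gamma(1+1/R)$. In the second, the diagonal terms vanish as $\beta\to\infty$, because admissible charges have $w_j\lesssim e^R\varepsilon^{-\Delta-\zeta}/\lambda\to0$. Applying (\ref{add}) twice turns the other terms into an integral over $\tau,\tau'$ and $\mu_{-1}$, with the weight $e^{G(\tau-\tau')}$.

For $|\tau-\tau'|\le r$ take a dyadic $n'$ of order $1/(|\tau-\tau'|+\varepsilon)$. Admissibility forces the remaining charges to satisfy $-U_{n'}(\tau)\ge(2\Delta-\zeta)\ln n'-R-c$. This event has $\mu_{-1}$-weight $\lesssim e^Rn'^{\,\zeta-\Delta}$. Since $e^{G(\tau-\tau')}\lesssim n'^{\,2\Delta}$, the region contributes $O(Re^Rr^{1-\Delta-\zeta})$.

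For $|\tau-\tau'|>r$ drop admissibility and let $\beta\to\infty$. Undoing the Gaussian shift produced by the two added charges, we bound the limit by
\[
\gamma\,\sup_{r<|\tau|\le\pi}e^{G(\tau)-G_n(\tau)}\ \big\langle({\cal G}-1/R)^2/{\cal G}\big\rangle_{\rm Gauss}.
\]
The last average is at most 1. Letting $n\to\infty$, then $r\to0$, then $R\to\infty$ in (\ref{CS}) gives $1\le\gamma^2$. This proves (\ref{pin}).

\medskip
(ii) Next we pass to a finite wire and estimate the probability of a bad block. Fix $t$ and let $L\to\infty$ with $\beta=tL$. By (\ref{pin}), $Q_{L,\infty}\to0$ in probability under $P_\infty$. Its exponential is uniformly integrable by Gaussian domination, since $\tanh|\omega|L$ is bounded below for $\omega\ne0$. Hence $Z_L^0/Z\to1$, and the sector $W=0$ is pinned as well.

If $W\ne0$, the averages of $\phi$ over some two adjacent quarters of the circle differ by at least $\pi|W|/2$. Reflect the half circle they form. The Cauchy--Schwarz inequality for the trace bounds $Z_L^W/Z_L^0$ by four times the square root of the probability of the same event at $W=0$. These bounds tend to zero and have Gaussian decay in $W$. Therefore
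\begin{equation}
Z_L(tL,\vartheta)/Z(tL)\to1\ \mbox{ uniformly in }\vartheta,\qquad X_j\to0\ \mbox{ in probability}.
\label{strip}
\end{equation}

We also need the theorem of Friedan and Konechny$^{13}$ that $C\ge0$, i.e.\ that the boundary entropy $(1-\beta\partial_\beta)\ln Z$ does not increase with $\beta$. Let us check that their argument allows the mass term. Map the half-cylinder to a disc whose boundary has the length element $\beta(1+f(\tau))d\tau/2\pi$. The Hessian of $\ln Z$ at $f=0$ is a convolution kernel ${\cal H}(\tau)$. Its Fourier coefficients satisfy ${\cal H}_0=C$ and, by M\"obius invariance, ${\cal H}_1=0$. Reflection positivity gives ${\cal H}(\tau)\ge0$ for $\tau\ne0$.

For $f=\cos n\tau$ the first two variations of the bulk action are quadratic forms in the Fourier modes of $\dot\phi$, and the sums of the moduli of their coefficients are bounded in $n$. By Gaussian domination ${\cal H}_n$ is bounded at fixed $\beta$. Hence no contact term survives multiplication by $1-\cos\tau$, and $C={\cal H}_0-{\cal H}_1\ge0$.

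The quantity $2\ln Z(\beta)-\ln Z(2\beta)$ is an average of the entropy over $[\beta,2\beta]$, so it is bounded above for $\beta\ge1$. By (\ref{trace}) and (\ref{strip}), $({\rm Tr}\,e^{-LH_L})^2/{\rm Tr}\,e^{-2LH_L}$ is then bounded, and so
\begin{equation}
{\rm Tr}\,e^{-L(H_L-E_L)}\lesssim1 .
\label{bounded}
\end{equation}

Put $F(X)=X^{4\alpha}{\bf 1}(X>1/4)$. Consider the operator that propagates with $H_L-E_L$ for a time $4L$, with $F$ inserted for the central block, and let $\rho(L)$ be its Hilbert--Schmidt norm. By (\ref{bounded}), $\rho^2$ is comparable to $\langle F(X_0)F(X_4)\rangle_L$ at $\beta=8L$. Call blocks {\it separated} if their indices differ by at least 4. For $n$ separated blocks and any $\beta\ge8L$, H\"older's inequality for traces gives $\langle\prod F(X_j)\rangle_L\lesssim\rho^n$.

We compare the scales $L$ and $KL$ for a large fixed integer $K$, by a recursion similar in spirit to that of Ref.~14. Primes refer to the scale $KL$. By (\ref{strip}), $\langle e^{-Q_{L,KL}}\rangle_L\to1$ at $\beta=8KL$, so that
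\[
\rho(KL)^2\lesssim\big\langle e^{-Q_{L,KL}}F(X_0')F(X_4')\big\rangle_L .
\]
A large block made of good small blocks is good. Thus each of the two large blocks must contain a bad small one. Mark the small block with the largest $X$ in each.

Suppose that a third block, separated from both marks, has $X>1/4K$. The norm of the operator for this event tends to zero by (\ref{strip}), so this case contributes $o(1)\rho(L)^2$.

Otherwise the height changes only near the marks, by integers $k_1,k_2$ at times $\tau_1,\tau_2$. Let $x_1,x_2$ be the largest values of $X$ near the marks. Then $|k_i|\lesssim x_i$, and the corresponding $X'$ is $\lesssim|k_i|+x_i/K$. We claim that
\begin{equation}
e^{-Q_{L,KL}}F(X_0')F(X_4')\lesssim K^{-2\alpha}F(x_1)F(x_2).
\label{energy}
\end{equation}
This is immediate if $|k_i|\le x_i/\sqrt K$ for some $i$. If not, put $k^2=k_1^2+k_2^2\ge2$ and $q=\max(1,(x_1+x_2)/k)\le2\sqrt K$. For $|\omega|L\le1/q$,
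\[
\int e^{i\omega\tau}d\phi=2\pi\big(k_1e^{i\omega\tau_1}+k_2e^{i\omega\tau_2}\big)+O(kq|\omega|L).
\]
The marks are a distance of order $KL$ apart, so these frequencies give $Q_{L,KL}\ge\alpha k^2[\ln(K/q)-c]$. Also $F(X_0')F(X_4')\lesssim q^{-4\alpha}F(x_1)F(x_2)$, and (\ref{energy}) follows.

Summing over the $O(K^2)$ positions gives $\rho(KL)^2\le[cK^{2-2\alpha}+o(1)]\rho(L)^2$, with $c$ independent of $K$. Since $K$ is arbitrary,
\begin{equation}
P_L(n\mbox{ given separated blocks are bad})\prec L^{n(1-\alpha)}.
\label{slips}
\end{equation}

\medskip
(iii) We now show that the pinned boundary carries no hidden low-lying states. This requires a rate in (\ref{pin}). Take an arc of length $s\le\beta$ and a subarc at least half as long. Let $\bar\phi$ be any convex combination of the averages of $\phi$ over the two. We claim that for large $s$
\begin{equation}
P_\infty\big({\rm dist}(\bar\phi,2\pi\mathbb Z)>x\big)\lesssim e^{-cx^2\ln s}.
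\label{tail}
\end{equation}
Let $p(x)\propto\langle\exp[\ln s\,\cos(\bar\phi-x)]\rangle$ be the density of $\bar\phi$ modulo $2\pi$, smoothed over a width $(\ln s)^{-1/2}$. In the doubled system
\[
\cos(\bar u+\bar v-a-b)+\cos(\bar u-\bar v-a+b)=2\cos(\bar u-a)\cos(\bar v-b).
\]
With the positivity of the doubled weight, this identity has two consequences. First, $p(x)/p(0)$ decreases when $L$ increases, as in Ref.~15. Second, $p(a+b)p(a-b)$ is a positive semidefinite kernel, so that $p(x)^4\le p(2x)p(0)^3$, as in Ref.~16.

At $L=s/8$, Eq.~(\ref{slips}) gives $p(x)/p(0)\le s^{-c}$ for $1\le|x|\le\pi$. The same bound then holds at $L=\infty$. Repeated doubling of $x$ gives $p(x)/p(0)\le e^{-cx^2\ln s}$ for all $|x|\le\pi$. Since $p(0)\lesssim\sqrt{\ln s}$, this proves (\ref{tail}).

Averaging (\ref{tail}) over the convex combination shows that the two averages differ by more than 1 with probability $\lesssim s^{-c}$. These probabilities are summable along a chain of doubling arcs. Fix the shift of $\phi$ so that its mean over the circle lies in $(-\pi,\pi]$. Using Gaussian domination for the size of the rare jumps, we obtain for every arc $I$
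\begin{equation}
\Big\langle\Big(\frac1{|I|}\int_I\phi\,d\tau\Big)^2\Big\rangle_\infty\lesssim\frac1{\ln(2+|I|)} .
\label{logvar}
\end{equation}

An energy--entropy argument of the Thouless type$^{17}$ will now give
\begin{equation}
Z(2\beta)\ge(1-o(1))\,Z(\beta)^2 .
\label{pure}
\end{equation}
At $L=\infty$ different times are coupled by $-J$, where $J(\tau)=\alpha/2\pi^2\tau^2$. Let $J_s$ equal $J$ for $|\tau|\ge s$ and follow the tangent to $J$ for $|\tau|<s$. It is convex on $\tau>0$, hence positive definite. Adding $\frac12\iint J_s(\tau-\tau')\phi(\tau)\phi(\tau')$ to the action, with $\phi$ now real valued, gives a model of range $s$. Take the range $R=\beta/K$ with $K$ large and fixed. By (\ref{pin}), the partition functions of this model on the circles $\beta$ and $2\beta$ equal $Z(\beta)$ and $Z(2\beta)$ up to factors $1+O(e^{-cK})+o(1)$.

Two paths $u\pm v$ of length $\beta$ join into one of period $2\beta$ when $u$ is periodic and $v$ is antiperiodic. For an even integer $x\in[\beta/4,3\beta/4]$ write $v=v_-+v_+$, where $v_+$ vanishes for $\tau\le x-1$, equals $v$ for $\tau\ge x+1$ and is linear in between. The map $\Sigma_x:v\mapsto v_--v_+$ is an involution that exchanges periodic and antiperiodic $v$. Its Jacobian has modulus one in discretized time.

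Let $D_x^s$ be the change of the range-$s$ action under $\Sigma_x$. It is odd under $\Sigma_x$, and is unaffected by $\Sigma_y$ if $|x-y|>2s+4$. For $1\le s<s'$ we have $D_x^{s'}-D_x^s=4\iint(J_s-J_{s'})\,v_-v_+$. Integrating by parts,
\begin{equation}
D_x^{s'}-D_x^s=4\iint\limits_{\substack{a,a'>0\\ s<a+a'<s'}}da\,da'\,J''(a+a')\int_{x-a}^x\!v\int_x^{x+a'}\!v
+O\Big(\sup_{|\tau-x|\le1}|v|\int\frac{|v(\tau)|\,d\tau}{(s+|\tau-x|)^2}\Big).
\label{cut}
\end{equation}
Put $N=(\ln\ln\beta)^2$ and $s=e^{-2N}\beta$. For periodic $v$ the following two statements hold with probability $1-o(1)$.

First, $|D_x^s|\le N$ for at least half of the points $x$. Indeed, the local quantity $|D_x^1|$ has bounded mean, because the paths are H\"older continuous and $v(x)$ has bounded variance. Then (\ref{logvar}) and (\ref{cut}) give $\langle|D_x^s|\rangle\lesssim\ln\ln\beta$.

Second, $D_x^R-D_x^s=o(1)$ uniformly in $x$. Indeed, by (\ref{tail}) and the bound on jumps, the averages of $v$ over all dyadic arcs of length $2^{-k}\beta$ with $k\le N^2$ are at most $(\ln\beta)^{-1/3}$ in modulus. By Gaussian domination they are $O(k^2)$ for $k>N^2$, and $\sup|v|\le\ln^2\beta$. Thus $|\int_Iv|\lesssim(|I|+s)(\ln\beta)^{-1/3}$ for all intervals $I$, and (\ref{cut}) is $O(N(\ln\beta)^{-2/3})$.

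Let $w_x={\bf 1}(|D_x^s|\le N)\,e^{-D_x^s/2}$ and ${\cal W}=\sum_xw_x$. Insert $\sum_xw_x/{\cal W}\le1$ into the antiperiodic integral, and change variables by $\Sigma_x$ in the term $x$. The result is the periodic integral of
\[
\sum_xe^{D_x^s-D_x^R}\,\frac{w_x}{{\cal W}\circ\Sigma_x}.
\]
On the event just described, ${\cal W}\gtrsim\beta e^{-N/2}$ and $|{\cal W}\circ\Sigma_x-{\cal W}|\lesssim se^{N/2}$, so the sum is $1-o(1)$. Letting $K\to\infty$ proves (\ref{pure}).

Fix a large $t$. By (\ref{trace}), (\ref{strip}) and (\ref{pure}), ${\rm Tr}\,e^{-2tLH_L(\vartheta)}\ge0.9\,({\rm Tr}\,e^{-tLH_L(\vartheta)})^2$ for large $L$. The ground state therefore carries at least $0.9$ of the trace at $\beta=tL$, and for $\beta\ge tL$
\begin{equation}
{\rm Tr}\,e^{-\beta[H_L(\vartheta)-E_L(\vartheta)]}=1+O(e^{-c\beta/L}).
\label{gap}
\end{equation}
At $\beta=\infty$ covariances under $P_L$ thus decay as $e^{-c\tau/L}$, relative to the product of the $L^2$ norms. Moreover, up to errors smaller than any power of $L$, averages factorize over gaps of order $L\ln^2L$ and do not depend on the lengths of these gaps.

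\medskip
(iv) We turn to the fluctuations away from the slips, and denote the length of the wire by $\ell$. Put
\[
\nu=\min(2\alpha-2,\,1).
\]
Call $j$ {\it $b$-quiet} if the blocks within distance $4b$ of $j$, apart from at most $2b$ consecutive ones, are good and have a common height $h$. In that case let $Y_j$ be the supremum in (\ref{X}) for this $h$, and let $\xi_j=\ell^{-1}\int_{j\ell}^{(j+1)\ell}(\phi-2\pi h)\,d\tau$. Otherwise put $Y_j=\xi_j=0$. We claim that at $\beta=\infty$, for $b=2$ or $5\le b\le\ell$,
\begin{equation}
\langle Y_j^2\rangle_\ell\prec b^4\ell^{-\nu}.
\label{quiet}
\end{equation}
It suffices to treat $b=2$. Indeed, a nonzero $Y_j$ for $b\ge5$ equals that for $b=2$ unless two separated blocks in the neighbourhood are bad, and (\ref{slips}) covers this case.

Let primes refer to the scale $K\ell$, where $K\approx\ell^\kappa$ is an integer and $\kappa$ is small. The $\xi_j$ have zero mean by the symmetry $\phi\to-\phi$, and their covariances are summable. By the Rademacher--Menshov maximal inequality, the largest partial sum of $2K$ consecutive $\xi_j$ has mean square $\prec K\langle Y^2\rangle_\ell$. It follows that
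\begin{equation}
\langle X'^2\rangle_\ell\prec K^{-1}+K^c\ell^{1-\alpha},\qquad
\langle Y'^2\rangle_\ell\prec K^{-1}\langle Y^2\rangle_\ell+K^c\ell^{2-2\alpha}.
\label{sums}
\end{equation}
For the first bound, discard the event that some small block nearby is bad. For the second, discard the event that two separated ones are bad. A single group of bad blocks that changes the height within $K\ell$ of the large block makes $Y'=0$. In the remaining cases all small blocks in the large one are 2-quiet, with the same height as the large block. Then $X'$ and $Y'$ are bounded by a constant times $K^{-1}(\max_k|\sum_{0\le j\le k}\xi_j|+\max_jY_j)$, which gives (\ref{sums}).

By monotonicity $\langle Q_{L,L'}\rangle_L\le\langle Q_{L,L'}\rangle_\ell$ for $L=K\ell$. So (\ref{QX}) and the first bound in (\ref{sums}) give $\langle Q_{L,L'}\rangle_L\lesssim(\beta/L)^cL^{-\eta_0}$ with a fixed $\eta_0>0$. Apply this with $\ell$ in place of $L$ and with $\beta\approx K\ell\ln^2\ell$. For small enough $\kappa$ it shows that $\langle e^{-Q_{\ell,K\ell}}\rangle_\ell\ge1/2$, so $P_{K\ell}\le2P_\ell$ on this circle. By (\ref{gap}) and the second bound,
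\[
\langle Y^2\rangle_{K\ell}\prec K^{-1}\langle Y^2\rangle_\ell+K^c\ell^{2-2\alpha}.
\]
Let $\nu_*\ge0$ be the supremum of the exponents $a$ for which $\langle Y^2\rangle_\ell\lesssim\ell^{-a}$. Then $(1+\kappa)\nu_*\ge\min(\nu_*+\kappa,\,2\alpha-2-c\kappa)$ for all small $\kappa$. Hence $\nu_*\ge\nu$, which proves (\ref{quiet}).

\medskip
(v) We can now expand the free energy. For large $\beta_0$ and small fixed $\kappa$ choose
\[
\Lambda=\ln^2\beta_0,\quad L=\beta_0/\Lambda,\quad K\approx\beta_0^\kappa,\quad\ell=\beta_0/K,\quad b\approx K^{1/20},\quad r=b\ell,
\]
with $K$ and $b$ integers. Let $\beta\in[\beta_0,5\beta_0]$ be a multiple of $\ell$. We call a term {\it negligible} if it is $O(\beta_0^{-\nu-\eta})$ for some $\eta>0$, and write $\simeq$ for equality up to such terms. For small $\kappa$ this includes every term $O(K^c\ell^{-9\nu/8})$. Define
\[
y_W=\frac{Z_L^W}{Z_\ell}=\big\langle e^{-Q_{\ell,L}};\ \mbox{winding }W\big\rangle_\ell,\qquad
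{\cal D}=\frac{Z_L^0-Z}{Z_\ell}=\big\langle e^{-Q_{\ell,L}}(1-e^{-Q_{L,\infty}});\ W=0\big\rangle_\ell .
\]

Call a block of scale $\ell$ {\it active} if $X_j>\ell^{-\nu/8}$. By (\ref{slips}) and (\ref{quiet}) this has probability $\prec\ell^{-\nu/2}$. Join active blocks less than $\Lambda$ apart into {\it clusters}. The {\it charge} of a cluster is the change of height across it. A charged cluster contains a bad block, so at a given place it has probability $\prec\ell^{1-\alpha}$. A neutral cluster contains either two separated bad blocks or an active 2-quiet block, so it has probability $\prec\ell^{-3\nu/4}$.

By (\ref{gap}) we may therefore neglect all configurations except those with at most one cluster or with two charged clusters. We may also assume that each cluster spans at most $3\Lambda$ blocks and that all $X_j\le\Lambda$. The field outside the clusters then changes $Q_{\ell,L}$ by only $O(K^c\ell^{-\nu/8})$.

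Let $\ell t_k$ be the probability that a cluster of charge $k$ begins at a given block, weighted by $e^{-Q_{\ell,L}}$ for that cluster alone. It is even in $k$, and independent of $\beta$ up to errors smaller than any power. The frequencies below $1/\ell\Lambda^c$ give
\begin{equation}
t_k\prec\ell^{-\alpha}(\Lambda^c/K)^{\alpha k^2}.
\label{tk}
\end{equation}
Up to relative errors $O(K^c\ell^{-\nu/8})$ and a total absolute error $O(K^c\ell^{-\nu})$, we have $y_0=1$ and $y_k=\beta t_k$ for $k\ne0$. By (\ref{trace}) and (\ref{gap}), $\ln Z_L(\beta,\vartheta)\simeq-\beta E_L(\vartheta)$. Average this relation over $\vartheta$ and expand to second order in the $y_k$. The terms with $|k|\ge2$ are negligible by (\ref{tk}), so
\begin{equation}
\ln Z\simeq-\beta\int_0^{2\pi}\frac{d\vartheta}{2\pi}E_L(\vartheta)+\beta^2t_1^2-{\cal D}.
\label{master}
\end{equation}
Write ${\cal D}\simeq{\cal D}_1+{\cal D}_2$, where ${\cal D}_2$ comes from two clusters at a distance $\tau\ge r$, and ${\cal D}_1$ from the other retained configurations.

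In ${\cal D}_1$ every $j$ is $b$-quiet with one height $h$, and $Q_{L,\infty}\prec b^2/K^2$. Moreover
\[
Q_{L,\infty}=\frac12\iint B(\tau-\tau')\,[\phi(\tau)-2\pi h]\,[\phi(\tau')-2\pi h],
\]
\[
B(\tau)=\frac{\alpha}{2\pi\beta}\sum_\omega|\omega|(1-\tanh|\omega|L)\,e^{i\omega\tau}.
\]
Split this form as $\sum Q_{ij}$ over the cells $[j\ell,(j+1)\ell]$. Extend each term to all configurations as was done for $\xi_j$, so that $|Q_{ij}|\prec K^{-2}Y_iY_j$. Let $w$ be $e^{-Q_{\ell,L}}$ times the indicator of the configurations in ${\cal D}_1$. It equals $1+O(K^c\ell^{-\nu/4})$ unless some block is active.

For $|i-j|>10b$, factorization and symmetry give $\langle Q_{ij}\rangle_\ell\simeq0$. Any active block is far from the neighbourhood of at least one of $i,j$. Hence, by (\ref{quiet}) and Cauchy--Schwarz, $\langle|Q_{ij}(w-1)|\rangle_\ell=O(K^c\ell^{-5\nu/4})$. These terms are negligible.

For $|i-j|\le10b$ replace $Q_{ij}$ by $\frac12\ell^2B(0)\xi_i\xi_j$. Since $|B^{(n)}|\lesssim L^{-2-n}$, the total error is $\prec b^6K^{-2}\ell^{-\nu}$, which is negligible because $\nu\le1$. Active blocks farther than $20b$ from $i$ cost an extra factor $\prec K\ell^{-\nu/2}$. We may thus replace $w$ by a function of the path near $i$, and $\langle\xi_i\xi_jw\rangle_\ell$ becomes independent of $\beta$.

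The resulting sum is $\prec b^5K^{-1}\ell^{-\nu}$, so the linearization of $1-e^{-Q_{L,\infty}}$ also causes a negligible error. With a coefficient $\chi$ independent of $\beta$, the Euler--Maclaurin formula gives
\begin{equation}
{\cal D}_1\simeq\tfrac12\chi\,\beta B(0)\simeq{\rm const}\cdot\beta-\frac{\alpha\chi}{12\beta}.
\label{D1}
\end{equation}

To evaluate ${\cal D}_2$, put $d(\tau)=(\beta/\pi)\sin(\pi\tau/\beta)$, and let ${\cal K}(\tau)$ be the $\beta$-periodization of
\[
\int_0^\infty\frac{d\omega}\omega\cos\omega\tau\,\tanh\omega L=\ln\coth\frac{\pi|\tau|}{4L}.
\]
For clusters of charges $\pm k$ the cross term in $Q_{\ell,L}$ is $-2\alpha k^2{\cal K}(\tau)$, with an error $\prec1/b$. With a relative error $\prec1/b$ we also have
\[
Q_{L,\infty}=2\alpha k^2\big[{\cal K}(\tau)+\ln(\pi d(\tau)/4L)\big].
\]
This is the value for two sharp steps. The stated accuracy holds because the seminorm $Q_{L,\infty}^{1/2}$ is $\gtrsim b/K$ for the steps and $\prec1/K$ for the deviation from them.

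By (\ref{tk}), the terms with $k\ge2$ contribute $\prec\ell^{2-2\alpha}K^{-1}b^{3-8\alpha}$, which is negligible. The term $k=1$ is $\prec\beta^{-\nu}$, so its relative errors are negligible too. With $z=t_1(4L/\pi)^\alpha\prec1$ we find
\begin{equation}
{\cal D}_2\simeq\beta\int_r^{\beta-r}d\tau\left[t_1^2e^{2\alpha{\cal K}(\tau)}-z^2d(\tau)^{-2\alpha}\right].
\label{D2}
\end{equation}
Since ${\cal K}$ decays exponentially on the scale $L$, the first term cancels $\beta^2t_1^2$ in (\ref{master}), up to a term linear in $\beta$. Expanding the second term in $r/\beta$ and using (\ref{D1}), we arrive at
\begin{equation}
\ln Z\simeq-E\beta+z^2\psi(\beta)+\frac g\beta,\qquad
\psi(\beta)=\begin{cases}
\pi^{2\alpha-1/2}\,\dfrac{\Gamma(1/2-\alpha)}{\Gamma(1-\alpha)}\,\beta^{2-2\alpha},&\alpha<3/2,\\[2mm]
\pi^2\beta^{-1}\ln\beta,&\alpha=3/2,\\
0,&\alpha>3/2 .
\end{cases}
\label{lnZ}
\end{equation}
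So far $E$, $z$ and $g$ may depend on $\beta_0$. For $\alpha>3/2$ we have $g=\alpha\chi/12$.

We must still justify differentiating (\ref{lnZ}). Put $L_j=2^j\beta_0$ and $f_j(\beta)=e^{E\beta}Z^0_{L_j}(\beta)$. Jensen's inequality and Gaussian domination give
\[
0\le\ln(Z_{L_j}^0/Z)\le\sum_{n\ge1}\big[\coth(2\pi nL_j/\beta)-1\big]\lesssim e^{-c2^j}.
\]
The $\vartheta$-average of the trace in (\ref{trace}) is the Laplace transform of a positive measure. It is log-convex, so the $f_j$ are bounded between the multiples of $\ell$ as well. It is also analytic, and estimating the product in (\ref{trace}) gives $|f_j(\beta+iy)|\le f_j(\beta)\exp(c2^jy^2/\beta^2)$.

Thus $f_{j+1}-f_j$ is bounded in a strip of width $2^{-j/2}\beta_0$ and is $O(e^{-c2^j})$ on the real segment. Away from the ends of the segment, its $n$-th derivative is then $O(\beta_0^{-n}2^{jn/2}e^{-c2^j/2})$. Summing over $j$ shows that $\beta^n\partial_\beta^n$ of the remainder in (\ref{lnZ}) is bounded for every $n$. Now interpolate the remainder by polynomials of high fixed degree, with nodes spaced by about $\beta_0^{1-\eta/4}$, where we may assume $\eta\le\kappa$. Both the remainder and $\beta^2\partial_\beta^2$ of it are then $O(\beta_0^{-\nu-\eta/2})$ on $[2\beta_0,4\beta_0]$.

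Next compare the expansions on overlapping intervals. The nonzero functions among $\beta$, $\psi$ and $1/\beta$ are linearly independent. Hence $z^2$ (for $\alpha\le3/2$) and $g$ (for $\alpha\ge3/2$) converge at a power rate as $\beta_0\to\infty$, and $g/\beta$ is negligible for $\alpha<3/2$. Applying $\beta^2\partial_\beta^2$ to (\ref{lnZ}) gives (\ref{main}) and (\ref{amp}), provided that the limits are positive. Because the convergence has a power rate, lower bounds of order $\beta_0^{-\epsilon}$ for every $\epsilon>0$ are enough.

For $\alpha>3/2$ consider the mode $\beta^{-1/2}\int\phi\cos(2\pi\tau/\beta)\,d\tau$ in the sector $W=0$. The second derivative of the action along it is bounded above, so its probability density is bounded. Hence $Q_{L,\infty}\gtrsim1/\beta$ with probability at least $1/2$, and ${\cal D}\gtrsim1/\beta$. In this range ${\cal D}_2$ is negligible, and (\ref{D1}) gives $\chi\gtrsim\Lambda^{-2}$.

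For $\alpha\le3/2$ take points $x$ spaced by $\beta^\epsilon$ in an arc of length $\beta/8$. Consider all dyadic arcs of any length $s\ge\beta^\epsilon/6$ that lie within $10s$ of $x$. Let ${\cal E}_x$ be the event that the averages of $\phi$ over these arcs are within 1 of the same multiple of $2\pi$. By (\ref{tail}) and the bound on jumps, its weight in $Z_L^0$ is at least $Z/2$.

Add to $\phi$ a smooth step of height $2\pi$ and unit width at $x$. The action changes by $\alpha\ln L+O(1)$ plus a term odd in $\phi$. As ${\cal E}_x$ is symmetric, the shifted event has weight $\gtrsim L^{-\alpha}Z$ in $Z_L^1$. The shifted events are disjoint: for $x<x'$, compare the averages over a dyadic arc between the two points and over one just beyond $x'$. They differ by at most 2 if the step is at $x$, and by at least $2\pi-2$ if it is at $x'$. Therefore $y_1\gtrsim\beta^{1-\epsilon}L^{-\alpha}$, and $z\gtrsim\beta^{-\epsilon}$.

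Finally, for $\alpha\le3/2$ the first-order expansion of $\ln Z_L(\beta,\vartheta)$ in the $y_k$ gives $E_L(\vartheta)={\rm const}-2t_1[\cos\vartheta+O(L^{-\eta})]$. This is the stated bandwidth, and the proof is complete.

Note that (\ref{lnZ}) has no constant term. The zero-temperature boundary entropy is therefore that of the pinned wire for every $\Delta<1$. What changes at $\Delta=2/3$ is the leading correction to this fixed point, in agreement with the low-energy description used in Ref.~7.

\end{document}
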